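\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Fast non-monotone travelling waves in a delayed
reaction-diffusion equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Faria and Trofimchuk on
positive travelling fronts of $u_t(t,x)=d\Delta u(t,x)-u(t,x)+g(u(t-h,x))$,
where $g$ has exactly two fixed points, $0$ and $K>0$. One application of the
contraction principle, with a weight made of two exponentials, gives the
profiles for all large speeds, together with their positivity, their continuity
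in the speed and their expansion at $-\infty$. Convergence to $K$ and
oscillation about $K$ then follow from first order delay estimates. The proof
uses neither Fredholm theory nor the location of complex characteristic roots,
and the zero equilibrium need not be hyperbolic.
\end{abstract}

\section{Introduction}

This paper concerns positive travelling fronts of the delayed
reaction-diffusion equation
\begin{equation}\label{pde}
u_t(t,x)=d\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad x\in\R^m,
\end{equation}
where $d>0$, $h\ge0$, and the birth function $g$ need not be monotone. The
standard examples are Nicholson's nonlinearity $g(u)=pue^{-u}$ and the
Mackey-Glass nonlinearity $g(u)=pu/(1+u^n)$. For a unit vector $\nu\in\R^m$,
the function $u=\psi(t+\nu\cdot x/c)$ solves (\ref{pde}) exactly when
\begin{equation}\label{prof}
\ve\psi''(t)-\psi'(t)-\psi(t)+g(\psi(t-h))=0,\qquad t\in\R,
\end{equation}
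with $\ve=d/c^2$. For $\ve=0$ this is the delay differential equation
\begin{equation}\label{dde}
u'(t)=-u(t)+g(u(t-h)).
\end{equation}

When $g$ increases between its fixed points $0$ and $K$, fronts can be found by
monotone iteration \cite{sz,wz}. For general $g$, Faria, Huang and Wu
\cite{fhw} obtained fast waves from a heteroclinic solution of (\ref{dde}) by a
Lyapunov-Schmidt reduction. Faria and Trofimchuk \cite{ft} then proved that
global attractivity of $K$ in (\ref{dde}) leads to a continuous family of
\emph{positive} fast fronts, and they described both tails. Their proof first
constructs and analyses the heteroclinic solution, and inverts the
linearization along it by means of exponential dichotomies. It recovers
positivity from an expansion in eigensolutions that is uniform in $\ve$. The
oscillation statement rests on the asymptotic theory of \cite{mp} and on the
exclusion of superexponentially decaying solutions. The second existence proof
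in \cite{atv}, the extension to systems in \cite{ft2} and the recent
application \cite{geg} also depend on the linearization along a heteroclinic
solution. Another line of work \cite{ma,tt} uses Schauder's theorem. It reaches
much smaller speeds, but it does not by itself give a continuous family, and in
those papers convergence to $K$ requires further conditions on $g$.

Here we prove the main theorem of \cite{ft} directly. We prescribe the leading
exponential of the profile at $-\infty$ and find the remainder by a contraction
on the whole line. This treats $\ve=0$ and small $\ve>0$ in the same way, so
the heteroclinic solution of (\ref{dde}) does not have to be constructed first.
Our standing assumption is the following.

\begin{description}
\item[(H)] The function $g\in C^1(\R_+,\R_+)$ has exactly two fixed points, $0$
and $K>0$. Moreover, $p:=g'(0)>1$ and $g(u)=pu+O(u^2)$ as $u\to0+$. The
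equilibrium $K$ of (\ref{dde}) is exponentially stable, that is, so is the
linear equation $v'(t)=-v(t)+\Gamma v(t-h)$, where $\Gamma:=g'(K)$.
\end{description}

This is implied by the hypothesis of \cite{ft}, which also asks that $0$ be
hyperbolic and that $g$ be $C^2$ near both equilibria. Let $\lambda$ be the
positive root of $z+1=pe^{-zh}$. For large $c$, let $\lambda_1(c)$ be the least
positive root of $d(z/c)^2-z-1+pe^{-zh}=0$. For $\kappa\ge0$, put
$|f|_\kappa=\sup_{s\in\R}|f(s)|\max\{1,e^{-\kappa s}\}$.

\begin{thm}[cf.\ {\cite[Theorem 1]{ft}}]\label{main}
Assume {\bf (H)}, and suppose that every positive solution of (\ref{dde}) tends
to $K$. Then there are $c_*>0$ and profiles $\phi(\cdot,c)$, $c>c_*$, such that
$u(t,x)=\phi(t+\nu\cdot x/c,c)$ solves (\ref{pde}) for each unit vector $\nu$,
and the following hold.
\begin{enumerate}
\item[(i)] $\phi(\cdot,c)>0$, $\phi(-\infty,c)=0$ and $\phi(+\infty,c)=K$. The
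map $c\mapsto\phi(\cdot,c)$ is continuous in the norm $|\cdot|_\kappa$ for every
$\kappa\in[0,\lambda)$.
\item[(ii)] For some $s_0=s_0(c)$, as $s\to-\infty$,
\[
\phi(s-s_0,c)=e^{\lambda_1(c)s}+O(e^{2\lambda s}),\qquad
\phi'(s-s_0,c)=\lambda_1(c)e^{\lambda_1(c)s}+O(e^{2\lambda s}).
\]
Here $\lambda_1(c)<2\lambda$, so $\phi'(\cdot,c)>0$ near $-\infty$.
\item[(iii)] If $\Gamma he^{h+1}<-1$, then $\phi(\cdot,c)-K$ takes both signs on
every half-line $[z,+\infty)$.
\end{enumerate}
\end{thm}

The statement in \cite{ft} writes the wave as a function of $ct+\nu\cdot x$,
while its exponents and its proof refer to the variable $t+\nu\cdot x/c$ and to
$d=1$. We use the latter variable throughout. In terms of $\xi=ct+\nu\cdot x$,
the profile is $\phi(\xi/c,c)$.

Apart from the contraction principle, the only result we quote is the variation
of constants estimate (\ref{voc}) for a stable linear delay equation. Several
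ideas are borrowed. The integral form of (\ref{prof}) is standard
\cite{fhw,ft,wz}. Seeking a solution as an exponential plus a faster decaying
remainder is the Lyapunov-Perron construction of a strong unstable manifold.
Absorbing a large Lipschitz constant into an exponential weight is Bielecki's
device \cite{bi}, and exponentially weighted estimates for differences of wave
profiles go back at least to Diekmann and Kaper \cite{dk}. The trapping argument
in Section 3 is the usual one for stability under persistent perturbations, and
Lemma \ref{classic} is classical. The contribution here is to combine these
tools, uniformly down to $\ve=0$, through the estimates (\ref{key}) and
(\ref{second}).

Section 2 constructs positive solutions of (\ref{prof}) with the required
behaviour at $-\infty$. Section 3 shows that they converge to $K$, which gives
(i) and (ii). Section 4 proves (iii).

\section{Positive solutions of the profile equation}

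We have $\Gamma<1$, since otherwise $z+1=\Gamma e^{-zh}$ would have a root
$z\ge0$. As $g$ has no fixed point beyond $K$, it follows that $g(u)<u$ for
$u>K$. Hence $g$ maps $[0,R]$ into itself, where $R=1+\max_{[0,K]}g$. All our
solutions will take values in $[0,R]$, so we may redefine $g$ to be $0$ on
$(-\infty,0]$ and $g(R)$ on $[R,+\infty)$. Then $g:\R\to[0,R]$, and there are
constants $L\ge p$ and $C>0$ such that
\begin{equation}\label{g}
|g(u)-g(v)|\le L|u-v|\quad(u,v\in\R),\qquad |g(u)-pu|\le Cu^2\quad(u\ge0).
\end{equation}

For $\ve\ge0$, set $\beta=(\sqrt{1+4\ve}-1)/2$ and $\alpha=1+\beta$, so that
$\alpha\beta=\ve$. Define
\[
(\cP f)(t)=\int_0^\infty e^{-s}f(t-h-\alpha s)\,ds,\qquad
(\cQ f)(t)=\int_0^\infty e^{-s}f(t-h+\beta s)\,ds,
\]
\[
\cI=\frac{\alpha\cP+\beta\cQ}{\alpha+\beta},\qquad
\cJ=\frac{\cQ-\cP}{\alpha+\beta}.
\]
We leave the dependence of these operators on $\ve$ implicit. Note that $\cP$,
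$\cQ$ and $\cI$ preserve order and fix constants. We write $e_z(t)=e^{zt}$.

\begin{lem}\label{ops}
If $f$ is bounded and continuous, then $\psi=\cI f$ satisfies
\begin{equation}\label{ids}
\psi'=\cJ f,\qquad \psi+\alpha\psi'=\cQ f,\qquad
(\ve\psi')'-\psi'-\psi+f(\cdot-h)=0.
\end{equation}
If $z\ge0$ and $\beta z<1$, then $\cP e_z$ and $\cQ e_z$ are constant multiples
of $e_z$, and
\[
\cI e_z=k_\ve(z)e_z,\qquad \cJ e_z=zk_\ve(z)e_z,\qquad\text{where }\
k_\ve(z)=\frac{e^{-zh}}{1+z-\ve z^2}>0 .
\]
\end{lem}

\begin{proof}
Taking the argument of $f$ as the variable of integration, we find
$(\alpha\cP f)'=f(\cdot-h)-\cP f$ and $(\beta\cQ f)'=\cQ f-f(\cdot-h)$; the
latter is trivial if $\beta=0$. The first two identities in (\ref{ids}) follow,
and
\[
(\ve\psi')'+f(\cdot-h)=\frac{\beta\cP f+\alpha\cQ f}{\alpha+\beta}=\psi+\psi'.
\]
For the last assertion, use $\cP e_z=e^{-zh}e_z/(1+\alpha z)$,
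$\cQ e_z=e^{-zh}e_z/(1-\beta z)$ and $(1+\alpha z)(1-\beta z)=1+z-\ve z^2$.
\end{proof}

Thus every continuous solution of $\psi=\cI g(\psi)$ takes values in $[0,R]$
and solves (\ref{prof}).

We now choose the constants. The function $k_0$ decreases strictly to $0$ on
$\R_+$, and $pk_0(\lambda)=1$. So we can fix $p_1>p$ and $\mu\ge4\lambda$ with
$p_1k_0(2\lambda)<1$ and $2Lk_0(\mu)<1$. By continuity, there are $\theta<1$ and
$\ve_0>0$ such that
\begin{equation}\label{const}
\beta\mu<1,\qquad p_1k_\ve(2\lambda)\le\theta,\qquad 2Lk_\ve(\mu)\le\theta
\qquad(0\le\ve\le\ve_0).
\end{equation}
For these $\ve$, the convex function $\ve z^2-z-1+pe^{-zh}$ is positive on
$[0,\lambda)$ and, by (\ref{const}), negative at $2\lambda$. It therefore has
exactly one zero $\lambda_\ve$ in $[0,2\lambda]$, and
$\lambda\le\lambda_\ve<2\lambda$. Being unique, this zero depends continuously
on $\ve$. It equals $\lambda_1(c)$ when $\ve=d/c^2$.

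Finally, fix $a>0$ so small that $Ca\le1-\theta$ and that $p_1$ is a Lipschitz
constant for $g$ on $(-\infty,3a]$. Put
\[
\ell(t)=ae^{\lambda_\ve t},\qquad w(t)=e^{2\lambda t}+e^{\mu t}.
\]
The first term of the weight $w$ will give the error term in Theorem
\ref{main}. The second will absorb the Lipschitz constant $L$ in the region
where the profile is no longer small.

\begin{thm}\label{semi}
Assume {\bf (H)}. For each $\ve\in[0,\ve_0]$, the equation $\psi=\cI g(\psi)$
has a solution $\psi_\ve:\R\to(0,R]$ such that $\psi_\ve(t)$ is jointly
continuous in $(t,\ve)$ and
\begin{equation}\label{asym}
|\psi_\ve-\ell|\le aw,\qquad \psi_\ve'=\lambda_\ve\ell+O(w)\qquad\text{on }\R.
\end{equation}
\end{thm}

\begin{proof}
The set $B=\{y\in C(\R):|y|\le aw\}$ is complete in the norm
$\|y\|=\sup_\R|y|/w$. For $y\in B$, let
\[
\cT y=\cI g(\ell+y)-\ell .
\]
If $t\le0$, then $\ell(t)+y(t)\le3a$, so both $p_1$ and $L$ can serve as the
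Lipschitz constant of $g$. If $t\ge0$, then $w(t)\le2e^{\mu t}$. In either case,
for $y_1,y_2\in B$,
\begin{equation}\label{key}
|g(\ell+y_1)-g(\ell+y_2)|(t)\le
\|y_1-y_2\|\,\bigl(p_1e^{2\lambda t}+2Le^{\mu t}\bigr).
\end{equation}
Applying $\cI$ and using (\ref{const}), we get
$\|\cT y_1-\cT y_2\|\le\theta\|y_1-y_2\|$.

Next, $\ell=p\,\cI\ell$ because $pk_\ve(\lambda_\ve)=1$, so
$\cT0=\cI(g(\ell)-p\ell)$. Since $2\lambda\le2\lambda_\ve\le\mu$, (\ref{g})
gives $|g(\ell)-p\ell|\le Ca^2w$. Also $\cI w\le w$ by (\ref{const}). Hence
$\|\cT0\|\le Ca^2\le(1-\theta)a$, and $\cT$ is a contraction of $B$ into itself.
Let $y_\ve$ be its fixed point and set $\psi_\ve=\ell+y_\ve$. Then
$\psi_\ve=\cI g(\psi_\ve)$, and the first part of (\ref{asym}) holds.

Since $g$ is bounded and continuous, dominated convergence shows by induction
that each iterate $(\cT^n0)(t)$ is continuous in $(t,\ve)$. As
$|y_\ve-\cT^n0|\le a\theta^nw$, so is $\psi_\ve(t)$.

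Because $\lambda_\ve<2\lambda$, the function $\psi_\ve$ is small and positive
near $-\infty$, and hence $g(\psi_\ve)>0$ there. Therefore
$\cP g(\psi_\ve)>0$ on all of $\R$, and so $\psi_\ve>0$.

Finally, $f=g(\psi_\ve)-p\ell$ satisfies $|f|\le(La+Ca^2)w$. By Lemma
\ref{ops}, we have $\psi_\ve'=\cJ(p\ell+f)=\lambda_\ve\ell+\cJ f$, and
$|\cJ f|\le(\cP+\cQ)|f|=O(w)$.
\end{proof}

\section{A continuous family of positive travelling fronts}

To show that $v_\ve=\psi_\ve-K$ tends to zero, we regard $\ve\psi_\ve''$ as a
forcing term in (\ref{dde}). We use the following consequence of the variation
of constants formula and of the stability assumed in {\bf (H)} (see
\cite[Chapter 1]{hl}). There are $M\ge1$ and $\gamma>0$ such that, whenever
$v'(t)=-v(t)+\Gamma v(t-h)+r(t)$ for $t\ge T$, with $v$ and $r$ continuous,
\begin{equation}\label{voc}
|v(t)|\le Me^{-\gamma(t-T)}\max_{[T-h,T]}|v|
+M\int_T^t\gamma e^{-\gamma(t-s)}|r(s)|\,ds,\qquad t\ge T.
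\end{equation}
Given $\ve_1\in(0,\ve_0]$ and a uniformly bounded family $f=(f_\ve)$ of
continuous functions, write
\[
[f]=\limsup_{t\to+\infty}\ \sup_{0\le\ve\le\ve_1}|f_\ve(t)| .
\]

\begin{lem}\label{der}
Each $\psi_\ve$ is of class $C^2$ and, for every choice of $\ve_1$,
\begin{equation}\label{second}
|\psi_\ve''|\le4L^2R,\qquad [\psi'']\le4L^2[v].
\end{equation}
\end{lem}

\begin{proof}
Clearly $\sup|\cJ f_\ve|\le2\sup|f_\ve|$. We also have $[\cJ f]\le2[f]$. Indeed,
the bounded function $F(t)=\sup\{|f_\ve(s)|:s\ge t,\ \ve\le\ve_1\}$ decreases to
$[f]$, and if $\alpha_0$ is the value of $\alpha$ at $\ve_0$, then
\[
|(\cJ f_\ve)(t)|\le2\int_0^\infty e^{-s}F(t-h-\alpha_0s)\,ds\to2[f]
\qquad(t\to+\infty).
\]
Since $\cJ$ annihilates constants, $\psi_\ve'=\cJ(g(\psi_\ve)-K)$, where
$|g(\psi_\ve)-K|\le L|v_\ve|\le LR$. As $g$ is $C^1$ on $[0,R]$, we may
differentiate under the integral sign to get
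$\psi_\ve''=\cJ(g'(\psi_\ve)\psi_\ve')$. Applying each bound for $\cJ$ twice
gives (\ref{second}).
\end{proof}

\begin{thm}\label{conv}
Under the assumptions of Theorem \ref{main}, there is $\ve_1\in(0,\ve_0]$ such
that $\psi_\ve(t)\to K$ as $t\to+\infty$, uniformly in $\ve\in[0,\ve_1]$.
\end{thm}

\begin{proof}
Let $\eta=1/(4M)$ and choose $\delta\in(0,K)$ such that
$|g(K+u)-K-\Gamma u|\le\eta|u|$ for $|u|\le\delta$. The function $\psi_0$ is a
positive solution of (\ref{dde}), so it tends to $K$. Fix $T$ with
$|v_0|<\eta\delta$ on $[T-h,T]$. By joint continuity, we can choose $\ve_1$ so
that
\[
\max_{[T-h,T]}|v_\ve|<\eta\delta\quad(0\le\ve\le\ve_1),\qquad
4L^2R\,\ve_1\le\eta\delta .
\]
By (\ref{prof}), the estimate (\ref{voc}) applies to $v_\ve$ with
\[
r_\ve(t)=\ve\psi_\ve''(t)+g(K+v_\ve(t-h))-K-\Gamma v_\ve(t-h).
\]
Suppose that $|v_\ve|$ reaches $\delta$ after time $T$, and let $t_1$ be the
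first such moment. Then $|r_\ve|\le2\eta\delta$ on $[T,t_1]$ by Lemma \ref{der},
and (\ref{voc}) gives $\delta\le3M\eta\delta=3\delta/4$, which is false. Thus
$|v_\ve|<\delta$ on $[T-h,+\infty)$ for all $\ve\le\ve_1$. Now let $t\to+\infty$
in (\ref{voc}). Since $4L^2\ve_1\le\eta$, Lemma \ref{der} yields
\[
[v]\le M[r]\le M(4L^2\ve_1+\eta)[v]\le\tfrac12[v].
\]
As $[v]$ is finite, $[v]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii)]
Set $c_*=\sqrt{d/\ve_1}$ and $\phi(\cdot,c)=\psi_{d/c^2}$. By Theorems
\ref{semi} and \ref{conv}, these are positive solutions of (\ref{prof}) which
connect $0$ to $K$. Statement (ii) follows from (\ref{asym}) with
$s_0=(\ln a)/\lambda_1(c)$.

To check continuity, fix $\kappa\in[0,\lambda)$ and consider
$|\psi_\ve(t)-\psi_{\ve'}(t)|\max\{1,e^{-\kappa t}\}$. For large $S$ this is
small on $|t|\ge S$, uniformly in $\ve,\ve'\in[0,\ve_1]$. On the right this
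follows from Theorem \ref{conv}, and on the left from the bound
$0<\psi_\ve(t)\le3ae^{\lambda t}$, $t\le0$. On $[-S,S]$ it tends to zero
uniformly as $\ve'\to\ve$, by joint continuity.
\end{proof}

\section{Oscillation of travelling fronts}

We reduce (iii) to a classical fact about first order delay inequalities, which
has its origin in the work of Myshkis; see \cite[Chapter 2]{gl}. For
completeness we include a version of the standard proof.

\begin{lem}\label{classic}
Let $b,\tau>0$ and $eb\tau>1$. Then no $C^1$ function $z$ satisfies $z(t)>0$ and
$z'(t)\le-bz(t-\tau)$ for all large $t$.
\end{lem}

\begin{proof}
Suppose that $z$ does; all inequalities below are meant for large $t$. Since $z$
decreases, $z'\le-\rho z$ holds with $\rho=b$. If it holds for some $\rho>0$,
then $z(t-\tau)\ge e^{\rho\tau}z(t)\ge e\rho\tau z(t)$, so it also holds with
$(eb\tau)\rho$ in place of $\rho$. Hence it holds for arbitrarily large $\rho$.
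Integrating the original inequality over $[t,t+\tau/2]$, we obtain
\[
z(t)\ge\frac{b\tau}{2}\,z(t-\tau/2)\ge\frac{b\tau}{2}\,e^{\rho\tau/2}z(t),
\]
which is impossible when $\rho$ is large.
\end{proof}

\begin{lem}\label{osc}
Under the assumptions of Theorem \ref{main}, let $\Gamma he^{h+1}<-1$. Then
there is $\ve_2\in(0,\ve_1]$ such that, for $\ve\le\ve_2$, the function
$\psi_\ve-K$ takes both signs on every half-line $[t_0,+\infty)$.
\end{lem}

\begin{proof}
Here $h>0$ and $\Gamma<0$. Fix $q\in(0,|\Gamma|)$ and $N>0$ with
$q(1-e^{-N})he^{h+1}>1$, and put
\[
\tau=h-\beta N,\qquad b=\frac q\alpha\,(1-e^{-N})\,e^{\tau/\alpha}.
\]
As $\ve\to0$, we have $\tau\to h$ and $eb\tau\to q(1-e^{-N})he^{h+1}$. Choose
$\ve_2\le\ve_1$ so that $\tau>0$ and $eb\tau>1$ for $\ve\le\ve_2$, and fix such
an $\ve$.

First, $\psi_\ve$ is not eventually equal to $K$. Otherwise, since
$\psi_\ve(-\infty)=0$, there would be a least $t_1$ with $\psi_\ve=K$ on
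$[t_1,+\infty)$. By (\ref{prof}), $g(\psi_\ve)=K$ on $[t_1-h,+\infty)$. But $K$
is an isolated point of $g^{-1}(K)$ because $\Gamma\ne0$. So $\psi_\ve=K$
slightly to the left of $t_1$ as well, a contradiction.

Now suppose that $y=\sigma(\psi_\ve-K)$ is eventually non-negative for some
$\sigma\in\{1,-1\}$. Since $\psi_\ve\to K$, we have
$\sigma(g(\psi_\ve)-K)\le-qy$ for large $t$. The value $(\cQ f)(t)$ depends only
on the restriction of $f$ to $[t-h,+\infty)$, so the second identity in
(\ref{ids}) gives $y+\alpha y'\le-q\,\cQ y$ for large $t$. In terms of
$z(t)=e^{t/\alpha}y(t)$, this reads
\[
z'(t)\le-\frac q\alpha\int_0^\infty
e^{-s}\,e^{(h-\beta s)/\alpha}\,z(t-h+\beta s)\,ds .
\]
Thus $z$ is eventually non-negative and non-increasing. It is not eventually
zero, so it is eventually positive. We keep only the part $0\le s\le N$ of the
integral. There $h-\beta s\ge\tau$ and $z(t-h+\beta s)\ge z(t-\tau)$, whence
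$z'(t)\le-bz(t-\tau)$ for large $t$. This contradicts Lemma \ref{classic}.
\end{proof}

When $\Gamma he^{h+1}<-1$, we increase $c_*$ to $\sqrt{d/\ve_2}$. This gives
(iii) and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{atv} M. Aguerrea, S. Trofimchuk, G. Valenzuela, Uniqueness of fast
travelling fronts in reaction-diffusion equations with delay, Proc. R. Soc. A
464 (2008) 2591--2608; arXiv:0804.0377.

\bibitem{bi} A. Bielecki, Une remarque sur la m\'ethode de
Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles
ordinaires, Bull. Acad. Polon. Sci. Cl. III 4 (1956) 261--264.

\bibitem{dk} O. Diekmann, H.G. Kaper, On the bounded solutions of a nonlinear
convolution equation, Nonlinear Anal. 2 (1978) 721--737.

\bibitem{fhw} T. Faria, W. Huang, J. Wu, Travelling waves for delayed
reaction-diffusion equations with global response, Proc. R. Soc. A 462 (2006)
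229--261.

\bibitem{ft} T. Faria, S. Trofimchuk, Nonmonotone travelling waves in a single
species reaction-diffusion equation with delay, J. Differential Equations 228
(2006) 357--376; arXiv:math/0508098.

\bibitem{ft2} T. Faria, S. Trofimchuk, Positive travelling fronts for
reaction-diffusion systems with distributed delay, Nonlinearity 23 (2010)
2457--2481; arXiv:1005.2786.

\bibitem{geg} A. G\'omez, H. Elorreaga, C. Guayasam\'in, Existence of traveling
waves for a diffusive Nicholson equation with harvesting, arXiv:2609.21166
(2026).

\bibitem{gl} I. Gy\H{o}ri, G. Ladas, Oscillation Theory of Delay Differential
Equations with Applications, Clarendon Press, Oxford, 1991.

\bibitem{hl} J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional
Differential Equations, Springer, New York, 1993.

\bibitem{ma} S. Ma, Traveling waves for non-local delayed diffusion equations
via auxiliary equations, J. Differential Equations 237 (2007) 259--277.

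\bibitem{mp} J. Mallet-Paret, The Fredholm alternative for functional
differential equations of mixed type, J. Dynam. Differential Equations 11 (1999)
1--47.

\bibitem{sz} J.W.-H. So, X. Zou, Traveling waves for the diffusive Nicholson's
blowflies equation, Appl. Math. Comput. 122 (2001) 385--392.

\bibitem{tt} E. Trofimchuk, S. Trofimchuk, Admissible wavefront speeds for a
single species reaction-diffusion equation with delay, Discrete Contin. Dyn.
Syst. 20 (2008) 407--423; arXiv:math/0610025.

\bibitem{wz} J. Wu, X. Zou, Traveling wave fronts of reaction-diffusion systems
with delay, J. Dynam. Differential Equations 13 (2001) 651--687.

\end{thebibliography}
\end{document}
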